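\documentclass[11pt,a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage[DIV=12]{typearea}
\usepackage{amsmath,amssymb,amsthm,mathtools}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\im}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\del}{\partial}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\re}{Re}
\DeclarePairedDelimiter\abs{\lvert}{\rvert}
\DeclarePairedDelimiter\norm{\lVert}{\rVert}
\DeclarePairedDelimiter\ip{\langle}{\rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{A Short Proof of the Ginzburg-Landau Approximation for the Space-Fractional Swift-Hohenberg Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

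\begin{abstract}
The space-fractional Swift-Hohenberg equation is a model for pattern formation in the presence of superdiffusion. Kuehn and Throm showed that, close to the first instability, this non-local equation is approximated by a local Ginzburg-Landau equation. We give a short proof of their theorem with the same hypotheses, norm, time scale and error bound. It consists of one energy estimate. The quadratic non-linearity is controlled by a translation through half a wavelength, which preserves the Sobolev inner product and reverses the sign of the critical modes. No mode filters, frequency cut-offs or abstract approximation theorems are needed.
\end{abstract}

\section{Introduction}
\label{sec:intro}

In models of superdiffusive transport the Laplacian is replaced by a fractional power $(-\Delta)^{s/2}$, see~\cite{MK00}. A test case for the effect of this change on pattern formation is the fractional Swift-Hohenberg equation
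\begin{equation}\label{eq:SH}
 \del_t u=-\bigl(1-(-\Delta)^{s/2}\bigr)^2u+\eps^2u-a_1u^2-a_2u^3,\qquad u(\cdot,0)=u_0,
\end{equation}
where $u=u(x,t)\in\R$, $x\in\R$ and $a_1,a_2\in\R$. For small $\eps>0$ only wave numbers near $\pm1$ are unstable. One therefore expects solutions close to $\eps\psi$, where
\begin{equation}\label{eq:psi}
 \psi(x,t)=A(\eps x,\eps^2t)\ee^{\im x}+\bar A(\eps x,\eps^2t)\ee^{-\im x}
\end{equation}
and the amplitude $A=A(X,T)$ solves the Ginzburg-Landau equation
\begin{equation}\label{eq:GL}
 \del_TA=s^2\del_X^2A+A-\gamma\abs{A}^2A,\qquad
 \gamma=3a_2-\Bigl(4+\frac{2}{(2^s-1)^2}\Bigr)a_1^2.
\end{equation}

For local equations, error estimates for such approximations go back to~\cite{CE90,vH91}. If the non-linearity is cubic, a bound on the residuum and Gronwall's inequality suffice~\cite{KSM92}. Energy estimates are also available in that case, see e.g.~\cite{BBS19}. A quadratic term is harder, since it appears to let the error grow at rate $\eps$ over times of order $\eps^{-2}$. Schneider's method~\cite{Sch94} rules this out by using that a product of two critical modes is not critical. The error is split by mode filters into a critical and a stable part, which are scaled differently and estimated as a coupled system. This is the approach of the textbook~\cite{SU17} and of recent work on quasilinear problems~\cite{BS26a,BS26b}. Mode filters are also used in~\cite{LS26} for a cubic equation with noise, with a remark on the fractional case. Kuehn and Throm~\cite{KT25} justified~\eqref{eq:GL} for~\eqref{eq:SH} by truncating the ansatz in Fourier space and verifying the hypotheses of the abstract mode filter theorem~\cite[Theorem~10.4.3]{SU17}.

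In this note we prove the theorem of Kuehn and Throm without splitting the error $r$. Let $\tau$ be the translation by $\pi$. The dangerous term in the energy estimate, $\eps\ip{\psi r,r}$, does not change when $\tau$ is applied to all three factors. On the other hand, $\tau\psi=-\psi$ up to order $\eps$, and $\tau r=-r$ up to a term controlled by the dissipation. So the dangerous term equals its own negative, up to admissible errors.

The symmetry $A\mapsto-A$ induced by $\tau$ is the familiar formal reason why amplitude equations for stripes have no quadratic terms~\cite{CH93}, and the cancellation it expresses is the one behind~\cite{Sch94}. The scheme of residuum and Gronwall estimate is that of~\cite{KSM92}, and the second order ansatz is the usual one, as in~\cite{KT25} but without cut-offs. What we add is the quantitative use of $\tau$ in Lemma~\ref{lem:shift}, which we have not seen in this context. We also measure the residuum against the dissipation, so that one pointwise inequality covers its critical and stable harmonics together.

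The rest of Section~\ref{sec:intro} contains the notation, the theorem, and the two standard facts which we quote: the algebra property of Sobolev spaces and local existence. Section~\ref{sec:strategy} reduces the theorem to two inequalities. The first concerns the non-linearity and is proved in Section~\ref{sec:nonlin}. The second concerns the residuum and is proved in Section~\ref{sec:res}.

\subsection{Fractional Laplacian and function spaces}

We write $\hat f$ for the unitary Fourier transform and $p(D)$ for the Fourier multiplier with symbol $p$. With
\begin{equation*}
 b(\xi)=\abs{\xi}^s-1,\qquad B=b(D),\qquad N(u)=\eps^2u-a_1u^2-a_2u^3,
\end{equation*}
equation~\eqref{eq:SH} reads $\del_tu=-B^2u+N(u)$. For $s\geq1$ the number $\abs{\xi}$ lies between $1$ and $\abs{\xi}^s$, so
\begin{equation}\label{eq:dist}
 \abs[\big]{\abs{\xi}-1}\leq\abs{b(\xi)}\qquad\text{for all }\xi\in\R.
\end{equation}

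Let $w(\xi)=(1+\xi^2)^{1/2}$ and let $H^\mu$ be the Bessel potential space on $\R$ with norm $\norm{w^\mu\hat f}_{L^2}$. For $\mu>1/2$ it is an algebra, i.e.\ $\norm{fg}_{H^\mu}\leq C_\mu\norm{f}_{H^\mu}\norm{g}_{H^\mu}$, see e.g.~\cite[Theorem~5.1]{BH21}. We fix $\theta\geq1$ and abbreviate
\begin{equation*}
 \ip{f,g}=\int_\R w^{2\theta}\hat f\,\overline{\hat g}\dd\xi,\qquad
 \norm{f}=\norm{f}_{H^\theta},\qquad
 \norm{f}_*=\sup_{\norm{g}\leq1}\norm{fg}.
\end{equation*}
All three are invariant under translations. The pairing is also defined for $f\in H^{\theta-s}$ and $g\in H^{\theta+s}$, and $\ip{\re f,g}=\re\ip{f,g}$ if $g$ is real. The norm $\norm{\cdot}_*$ is submultiplicative, and $\norm{f}_*\leq C_\theta\norm{f}$.

\subsection{Main result}

For $s\in[1,2)$, the choice $u_0=\eps\psi(\cdot,0)$ in the following statement gives the main theorem of~\cite{KT25}.

\begin{theorem}\label{thm:main}
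Let $s\in[1,2]$, $\theta\geq1$ and $M\geq0$. Suppose that $A\in C^1([0,T_*],H^{\theta+3})$ solves~\eqref{eq:GL}, and define $\psi$ by~\eqref{eq:psi}. Then there are $C,\eps_0>0$ with the following property. If $0<\eps<\eps_0$ and $u_0$ is real with $\norm{u_0-\eps\psi(\cdot,0)}_{H^\theta}\leq M\eps^{3/2}$, then the solution $u$ of~\eqref{eq:SH} exists on $[0,T_*/\eps^2]$ and
\begin{equation*}
 \sup_{t\in[0,T_*/\eps^2]}\norm{u(\cdot,t)-\eps\psi(\cdot,t)}_{H^\theta}\leq C\eps^{3/2}.
\end{equation*}
\end{theorem}

\begin{remark}
In~\cite{KT25} the denominator $(2^s-1)^2=b(2)^2$ in~\eqref{eq:GL} is written as $s^2+\mathfrak c^+$, where $\mathfrak c^+=\frac12\int_1^2(b^2)'''(\xi)(2-\xi)^2\dd\xi$. The two agree by Taylor's formula for $b^2$ at $\xi=1$.
\end{remark}

From now on $0<\eps\leq1$ and $0\leq t\leq T_*/\eps^2$. Constants, including those implied by $\lesssim$, depend only on $s,\theta,a_1,a_2,T_*,M$ and the norm of $A$.

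\subsection{Abstract existence result}

We use the following special case of~\cite[Theorems~3.3.3 and~3.3.4]{Hen81}.

\begin{theorem}\label{thm:local}
Let $L$ be a non-negative self-adjoint operator on a Hilbert space $\mathcal X$, and let $N\colon\mathcal X\to\mathcal X$ be Lipschitz on bounded sets. For each $u_0\in\mathcal X$ the problem $\del_tu=-Lu+N(u)$, $u(0)=u_0$, has a unique maximal solution $u\in C([0,t_{\max}),\mathcal X)$. For $t>0$ it is differentiable in $\mathcal X$ and takes values in the domain of $L$. If $t_{\max}<\infty$, then $u$ is unbounded.
\end{theorem}

This applies to~\eqref{eq:SH} on the real-valued functions in $H^\theta$, with $L=B^2$ and domain $H^{\theta+2s}$.

\section{Strategy and preparation}
\label{sec:strategy}

\subsection{Scaling properties}

For an amplitude $F$ and an integer $k$ with $\abs{k}\leq6$ we set $[F]_k(x)=F(\eps x)\ee^{\im kx}$. If $F$ depends on $T$, it is evaluated at $T=\eps^2t$. In Fourier variables,
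\begin{equation}\label{eq:FT}
 \widehat{[F]_k}(k+\eps K)=\eps^{-1}\hat F(K).
\end{equation}
We need two standard bounds.

\begin{lemma}\label{lem:scaling}
We have $\norm{[F]_k}\lesssim\eps^{-1/2}\norm{F}$ and $\norm{[F]_k}_*\lesssim\norm{F}_{H^{\theta+1}}$.
\end{lemma}

\begin{proof}
The first bound follows from~\eqref{eq:FT} and $w(k+\eps K)\lesssim w(K)$. Since $w(\xi+\eta)\lesssim w(\xi)w(\eta)$, Young's convolution inequality gives $\norm{f}_*\lesssim\norm{w^\theta\hat f}_{L^1}$. For $f=[F]_k$ the right-hand side is
\begin{equation*}
 \int_\R w(k+\eps K)^\theta\abs{\hat F(K)}\dd K\lesssim\norm{w^{-1}}_{L^2}\norm{F}_{H^{\theta+1}}.\qedhere
\end{equation*}
\end{proof}

\subsection{The approximation}

In this notation $\psi=2\re[A]_1$. We compare $u$ with
\begin{equation*}
 v=\eps\psi+\eps^2\phi,\qquad \phi=2\re\bigl([A_0]_0+[A_2]_2\bigr),\qquad
 A_0=-a_1\abs{A}^2,\qquad A_2=-\frac{a_1A^2}{b(2)^2}.
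\end{equation*}
By the algebra property $A_0,A_2\in C^1([0,T_*],H^{\theta+3})$, so Lemma~\ref{lem:scaling} yields
\begin{equation}\label{eq:v}
 \norm{\psi}_*+\norm{\phi}_*\lesssim1\qquad\text{and}\qquad\norm{v-\eps\psi}\lesssim\eps^{3/2}.
\end{equation}

\subsection{The energy estimate}

In Sections~\ref{sec:nonlin} and~\ref{sec:res} we show that every real $r\in H^{\theta+s}$ with $\norm{r}\leq\eps$ satisfies
\begin{align}
 \abs{\ip{N(v+r)-N(v),r}}&\lesssim\eps\norm{r}\bigl(\norm{Br}+\eps\norm{r}\bigr),\tag{A1}\label{eq:A1}\\
 \abs{\ip{\Res(v),r}}&\lesssim\eps^{5/2}\bigl(\norm{Br}+\eps\norm{r}\bigr),\tag{A2}\label{eq:A2}
\end{align}
where $\Res(v)=-\del_tv-B^2v+N(v)\in H^{\theta-s}$ is the residuum. These two inequalities imply the theorem.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $u$ be the solution from Theorem~\ref{thm:local}, and put $r=u-v$ and $E=\norm{r}^2+\eps^3$. Then $E(0)\lesssim\eps^3$ by~\eqref{eq:v}. For $t>0$ the error $r$ is differentiable in $H^\theta$, belongs to $H^{\theta+s}$ and solves
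\begin{equation*}
 \del_tr=-B^2r+N(v+r)-N(v)+\Res(v).
\end{equation*}
We pair this equation with $r$. As long as $\norm{r}\leq\eps$, the bounds~\eqref{eq:A1} and~\eqref{eq:A2} give
\begin{equation*}
 \tfrac12E'\leq-\norm{Br}^2+C_0\eps\sqrt E\bigl(\norm{Br}+\eps\sqrt E\bigr)\leq\bigl(\tfrac14C_0^2+C_0\bigr)\eps^2E.
\end{equation*}
Since $\eps^2t\leq T_*$, Gronwall's inequality shows that $\norm{r}\leq C_1\eps^{3/2}$ holds initially and for as long as $\norm{r}\leq\eps$, with $C_1$ independent of $\eps$. Choose $\eps_0\leq1$ with $C_1\eps_0^{1/2}<1$. By continuity, $\norm{r}$ then never reaches $\eps$. Hence $u$ stays bounded, $t_{\max}>T_*/\eps^2$, and $\norm{r}\leq C_1\eps^{3/2}$ on $[0,T_*/\eps^2]$. The claim follows from~\eqref{eq:v}.
\end{proof}

\section{Estimating the non-linearities}
\label{sec:nonlin}

Let $(\tau f)(x)=f(x+\pi)$. The next lemma takes the place of the mode filters.

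\begin{lemma}\label{lem:shift}
For $f\in H^\theta$ and $r\in H^{\theta+s}$ we have $\norm{r+\tau r}\leq\pi\norm{Br}$ and
\begin{equation*}
 \abs{\ip{fr,r}}\leq\tfrac12\norm{f+\tau f}_*\norm{r}^2+\pi\norm{f}_*\norm{r}\norm{Br}.
\end{equation*}
\end{lemma}

\begin{proof}
The symbol $1+\ee^{\im\pi\xi}$ of $1+\tau$ is $\pi$-Lipschitz and vanishes at $\pm1$. By~\eqref{eq:dist} its modulus is at most $\pi\abs{b(\xi)}$, which proves the first bound. By translation invariance,
\begin{align*}
 2\ip{fr,r}&=\ip{fr,r}+\ip{(\tau f)(\tau r),\tau r}\\
 &=\ip{(f+\tau f)r,r}-\ip{(\tau f)(r+\tau r),r}+\ip{(\tau f)(\tau r),r+\tau r}.
\end{align*}
The second bound now follows from the first and the Cauchy-Schwarz inequality.
\end{proof}

\begin{proof}[Proof of~\eqref{eq:A1}]
We have $N(v+r)-N(v)=-a_1fr+gr$ with
\begin{equation*}
 f=2v+r\qquad\text{and}\qquad g=\eps^2-a_2(3v^2+3vr+r^2).
\end{equation*}
From~\eqref{eq:v} and $\norm{r}_*\lesssim\norm{r}\leq\eps$ we get $\norm{f}_*\lesssim\eps$ and $\norm{g}_*\lesssim\eps^2$. In particular $\abs{\ip{gr,r}}\lesssim\eps^2\norm{r}^2$. Since $\ee^{\im\pi}=-1$, we have $\psi+\tau\psi=2\re[A-A(\cdot+\eps\pi)]_1$, and Lemma~\ref{lem:scaling} gives
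\begin{equation*}
 \norm{\psi+\tau\psi}_*\lesssim\norm{A-A(\cdot+\eps\pi)}_{H^{\theta+1}}\leq\eps\pi\norm{A}_{H^{\theta+2}}.
\end{equation*}
As $f=2\eps\psi+2\eps^2\phi+r$, it follows that $\norm{f+\tau f}_*\lesssim\eps^2+\norm{r+\tau r}$. Lemma~\ref{lem:shift} and $\norm{r}\leq\eps$ now yield
\begin{equation*}
 \abs{\ip{fr,r}}\lesssim\bigl(\eps^2+\norm{Br}\bigr)\norm{r}^2+\eps\norm{r}\norm{Br}
 \lesssim\eps\norm{r}\bigl(\norm{Br}+\eps\norm{r}\bigr).\qedhere
\end{equation*}
\end{proof}

\section{The residuum}
\label{sec:res}

\subsection{Computing the residuum}

Inserting $v=\eps\psi+\eps^2\phi$ gives
\begin{align*}
 -\Res(v)&=\eps(\del_t+B^2-\eps^2)\psi+\eps^2(B^2\phi+a_1\psi^2)+\eps^3(2a_1\psi\phi+a_2\psi^3)+\eps^4\rho,\\
 \rho&=\eps^{-2}\del_t\phi-\phi+a_1\phi^2+a_2(3\psi^2\phi+3\eps\psi\phi^2+\eps^2\phi^3).
\end{align*}
Here $\eps^{-2}\del_t\phi=2\re([\del_TA_0]_0+[\del_TA_2]_2)$, and every other term of $\rho$ is $\phi$ times a factor bounded in $\norm{\cdot}_*$. Thus $\norm{\rho}\lesssim\eps^{-1/2}$ by Lemma~\ref{lem:scaling}.

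Put $A_1=A$ and $A_3=2a_1AA_2+a_2A^3$. We use $[F]_k[G]_l=[FG]_{k+l}$, $b(0)^2=1$ and
\begin{equation*}
 2a_1(2AA_0+\bar AA_2)+3a_2\abs{A}^2A=\gamma\abs{A}^2A
\end{equation*}
to obtain
\begin{align*}
 a_1\psi^2&=-2\re\bigl(b(0)^2[A_0]_0+b(2)^2[A_2]_2\bigr),\\
 2a_1\psi\phi+a_2\psi^3&=2\re\bigl([\gamma\abs{A}^2A]_1+[A_3]_3\bigr).
\end{align*}
Moreover, the Ginzburg-Landau equation~\eqref{eq:GL} says that
\begin{equation*}
 (\del_t-\eps^2)[A]_1+\eps^2[\gamma\abs{A}^2A]_1=\eps^2s^2[\del_X^2A]_1=-s^2(D-1)^2[A]_1.
\end{equation*}
Altogether,
\begin{equation}\label{eq:res}
 -\Res(v)=2\re\sum_{k=0}^3p_k(D)[A_k]_k+\eps^4\rho,\qquad
 p_k(\xi)=\begin{cases}
  \eps\bigl(b(\xi)^2-s^2(\xi-1)^2\bigr),&k=1,\\
  \eps^2\bigl(b(\xi)^2-b(k)^2\bigr),&k=0,2,\\
  \eps^3,&k=3.
 \end{cases}
\end{equation}

\subsection{Estimating the residuum}

The four symbols obey the same bound on the whole line.

\begin{lemma}\label{lem:symbols}
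Let $k\in\{0,1,2,3\}$, $\xi\in\R$ and $h=\abs{\xi-k}$. Then
\begin{equation*}
 \abs{p_k(\xi)}\lesssim\eps(\eps^2+h^2)\bigl(\abs{b(\xi)}+h\bigr).
\end{equation*}
\end{lemma}

\begin{proof}
Let $k=1$. Then $\abs{b(\xi)-s(\xi-1)}\lesssim h^2$, by Taylor's theorem if $h\leq1/2$ and because $s\leq2$ otherwise. Multiplying by $\abs{b(\xi)+s(\xi-1)}\leq\abs{b(\xi)}+2h$ gives the claim.

For $k\neq1$ we deduce from~\eqref{eq:dist} that
\begin{equation*}
 1\leq\abs{k-1}\leq\abs[\big]{\abs{\xi}-1}+h\leq\abs{b(\xi)}+h.
\end{equation*}
This settles $k=3$, and for $k=0,2$ it gives $\abs{b(\xi)+b(k)}\lesssim\abs{b(\xi)}+h$. Since $1\leq s\leq2$, the function $b$ is locally Lipschitz and grows at most quadratically. The remaining factor therefore satisfies $\eps^2\abs{b(\xi)-b(k)}\lesssim\eps^2(h+h^2)\lesssim\eps(\eps^2+h^2)$.
\end{proof}

\begin{proof}[Proof of~\eqref{eq:A2}]
For $\xi=k+\eps K$, Lemma~\ref{lem:symbols} implies $\abs{p_k(\xi)}\lesssim\eps^3w(K)^3(\abs{b(\xi)}+\eps)$. By~\eqref{eq:FT}, the Cauchy-Schwarz inequality and Lemma~\ref{lem:scaling},
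\begin{align*}
 \abs{\ip{p_k(D)[A_k]_k,r}}&\lesssim\eps^3\norm[\big]{[w(D)^3A_k]_k}\bigl(\norm{Br}+\eps\norm{r}\bigr)\\
 &\lesssim\eps^{5/2}\norm{A_k}_{H^{\theta+3}}\bigl(\norm{Br}+\eps\norm{r}\bigr).
\end{align*}
Each $A_k$ is bounded in the algebra $H^{\theta+3}$. The last term in~\eqref{eq:res} contributes $\eps^4\abs{\ip{\rho,r}}\lesssim\eps^{7/2}\norm{r}$. This proves~\eqref{eq:A2} and completes the proof of Theorem~\ref{thm:main}.
\end{proof}

\end{document}
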